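# Sharp bounds for Walker–Breaker games on the complete graph and the hypercube

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the $(1:b)$ PathWalker–Breaker game on $K_n$, Walker extends a path by one edge per turn while Breaker deletes $b$ edges per turn. Espig, Frieze, Krivelevich and Pegden proved that, for fixed $b\ge2$, optimal play leaves $\Theta(\log n)$ vertices unvisited. We show that this number is
$$\frac{\ln (n/b)}{\ln (b/(b-1))}+O(b),$$
uniformly for all $2\le b<n$. For fixed $b$ this determines the value of the game up to an additive constant. We also close their factor-two gap for the hypercube: when revisits are allowed and $b$ is fixed, Walker visits $(1-o(1))2^{d-b}$ vertices of $Q_d$ under optimal play.

## 1. Introduction

The $(1:b)$ *Walker–Breaker game* was introduced by Espig, Frieze, Krivelevich and Pegden [4]. Walker starts at a vertex of a graph. In each round Breaker claims up to $b$ edges that Walker has not traversed. Walker then moves along an *open* edge, meaning one that Breaker has not claimed. She wants to visit as many vertices as possible, and he wants the opposite. Requiring Breaker to claim exactly $b$ edges changes nothing, since extra edges never hurt him.

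In the *PathWalker–Breaker game*, Walker may not revisit a vertex, and the game ends when she cannot move. Let $s(n,b)$ be the number of vertices of $K_n$ left unvisited in this game under optimal play. If Walker moves first, the corresponding number is $s(n-1,b)$. For $b\ge 2$ put
$$\rho=\frac b{b-1},\qquad\text{so that}\qquad b-1\le \frac1{\ln\rho}\le b .$$

### Previous results

Espig, Frieze, Krivelevich and Pegden [4] proved the following.

* For $b=1$ and $n>5$, PathWalker misses exactly two vertices of $K_n$.
* For fixed $b\ge2$, she misses between $c_1\ln n$ and $c_2\ln n$ vertices. Their proof gives $c_1=1/\ln\rho-o(1)$, which is about $b$, and $c_2$ of order $b^3$.
* In the $(1:1)$ Walker–Breaker game on the hypercube $Q_d$, Walker visits between $2^{d-2}$ and $2^{d-1}$ vertices. For bias $b$, the same arguments give $2^{d-2b}$ and $2^{d-b}$.

Clemens and Tran [3] later showed that a Walker who may revisit vertices can build a cycle of length $n-O(b)$ when $b\le n/\ln^2n$. Games in which Walker has two moves per turn were studied on $K_n$ by Forcan and Mikalački [5], and on random graphs by Clemens, Gupta and Mogge [2]. These results allow revisits and do not bound $s(n,b)$ from above. To my knowledge, the bounds of [4] have remained the best known both for $s(n,b)$ and for the hypercube.

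### New results

**Theorem 1.** There is an absolute constant $C$ such that, for all integers $2\le b<n$,
$$\log_\rho(n/b)-b\ \le\ s(n,b)\ \le\ \log_\rho(n/b)+Cb .$$

The lower bound comes from Breaker's strategy in [4]. The new part is the matching strategy for Walker. The proof gives $C=10^{10}$, which we have not tried to optimise.

For example, $s(n,2)=\log_2n+O(1)$. Moreover, $s(n,b)=(1+o(1))\log_\rho(n/b)$ whenever $2\le b=o(n)$. The error term cannot be replaced by $o(b)$ over the whole range, because $s(b+1,b)=b$.

For fixed $b$, Theorem 1 also determines the exact form of $s(n,b)$ for almost all $n$. The formula involves one constant, which we do not evaluate.

**Corollary 2.** For each $b\ge2$ there is $\gamma_b>0$ such that
$$s(n,b)=\lfloor\log_\rho(n/\gamma_b)\rfloor$$
for all $n$ outside a set of natural density zero. For all sufficiently large $n$, the two sides differ by at most $1$.

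Our second theorem shows that the upper bound for the hypercube is asymptotically correct.

**Theorem 3.** Fix $b\ge1$. Under optimal play in the $(1:b)$ Walker–Breaker game on $Q_d$, Walker visits $(1-o(1))2^{d-b}$ vertices as $d\to\infty$, whoever moves first.

The proofs of Theorem 1 and Corollary 2 are self-contained. The idea of setting aside vertices of large Breaker degree comes from [4]. Giving such vertices priority, while controlling Breaker's edges among the unvisited vertices, appears for $b=1$ in [3]. Our retrospective count of Breaker's edges is in the spirit of Gebauer and Szabó [6]. Theorem 3 uses the depth-first search of [4] and an isoperimetric inequality of Beltran, Ivanisvili and Madrid [1].

## 2. The lower bound in Theorem 1

Write $s(n)=s(n,b)$. The next lemma is the argument of [4], with the rounding made explicit.

**Lemma 4.** The function $s$ is nondecreasing. For $n\ge3$,
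$$s(n)\ge1+s(n'),\qquad\text{where } n'=n-1-\Big\lceil\frac{n-1}b\Big\rceil\ge\frac{n-2}\rho .$$

*Proof.* If Breaker passes his first turn on $K_{n+1}$, Walker's reply produces the starting position on $K_n$. This proves monotonicity.

For the recurrence, Breaker fixes an unvisited vertex $w$. He spends $q=\lceil (n-1)/b\rceil$ turns claiming all edges at $w$. In each turn he includes the edge from $w$ to Walker's position, if it is still open, so she never reaches $w$.

If she gets stuck during these rounds, at least $n'+1$ vertices are unvisited. Otherwise, deleting $w$ and the $q$ vertices she has left behind gives the starting position on $K_{n'}$. ∎

Since $n'+2b-2\ge(n+2b-2)/\rho$, induction from the trivial cases $n=1,2$ gives
$$s(n)\ge\log_\rho\frac{n+2b-2}{2b}\ge\log_\rho(n/b)-b .$$

## 3. The upper bound in Theorem 1

Here is the idea. Walker flags a vertex as soon as its Breaker degree becomes moderately large, and then tries to visit it. If a vertex is flagged when $r$ vertices remain, Breaker needs about $r$ further edges to keep her away from it. He has only about $br$ edges left to play.

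The flagging sizes $r_1>r_2>\cdots$ of the missed vertices therefore satisfy $\sum_{j\ge i}r_j\le br_i$, up to small errors. This forces the tail sums to shrink by a factor of about $1-1/b$ at every step. We arrange that the errors are summable.

### 3.1 The strategy

Define
$$\theta(r)=\sqrt{br},\qquad h(r)=10\,b^{1/4}r^{3/4},\qquad r_*=10^8b .$$
Both functions are increasing, and $h(h(r))=10^{7/4}b\,(r/b)^{9/16}$. For $r\ge r_*$ we have
$$12b\le\theta(r),\qquad 100\,\theta(r)\le h(r)\le r/10,\qquad 40\,\theta(r)\le h(h(r)). \tag{1}$$
We may assume $n-1>r_*$, since otherwise the upper bound is trivial.

Walker maintains two disjoint sets of unvisited vertices: a *core* $R$, and a *waiting list* $F$ ordered by time of entry. Initially $R$ consists of all $n-1$ unvisited vertices and $F$ is empty. Let $\deg(x)$ be the number of Breaker's edges from $x$ to the current core. Let $m$ be the number of Breaker's edges inside the current core.

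After each move of Breaker, Walker, standing at $v$, performs two steps.

1. **Flag.** While some $x\in R$ has $\deg(x)>\theta(|R|)$, she transfers one such vertex from $R$ to $F$. We say that it is *flagged at size $r$*, where $r$ is the value of $|R|$ just before the transfer.

2. **Move.** If some $w\in F$ is joined to $v$ by an open edge and has at least $h(|R|)$ open edges to $R$, she moves to such a vertex and deletes it from $F$. This is a *rescue*. Otherwise, among the vertices of $R$ joined to $v$ by an open edge, she moves to one with largest $\deg$ and deletes it from $R$. This is a *core move*.

Two further rules apply after every single flagging and every move of Walker.

* If $|F|>h(|R|)$, she permanently *discards* the oldest members of $F$ until $|F|\le h(|R|)$.
* As soon as $|R|=r_*$, the strategy *halts*, and she continues arbitrarily.

All statements below concern play up to the halt.

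### 3.2 The strategy can be followed

**Lemma 5.** Walker can follow the strategy until it halts. Just before any vertex $w$ is flagged at size $r$, we have $m\le6br$ and $\deg(w)\le2\theta(r)$.

*Proof.* Let $\chi=1$ if Walker's last move was a rescue, and $\chi=0$ otherwise. Put
$$\Phi=m+7b|F|+6b\chi-5b|R| .$$
We prove by induction that the following hold at the start of every round. Here $r_0$ is the core size and $v$ is Walker's position at that time.

* (i) $\Phi\le0$.
* (ii) The vertex $v$ has at least $h(r_0)$ open edges to $R$.
* (iii) $\deg(x)\le\theta(r_0+1)$ for all $x\in R$, and also for $x=v$ if $\chi=0$.

They hold initially. Consider a round at whose start they hold. Note that discarding only decreases $\Phi$.

*Breaker's move and Step 1.* After Breaker's move, $\Phi\le b$. A flagging changes $\Phi$ by at most $-\theta(|R|)+7b+5b\le0$. Hence, throughout Step 1, we have $\Phi\le b$ and therefore $m\le6b|R|$.

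Every flagging at size at least $r_0/2$ removes more than $\theta(r_0)/\sqrt2$ Breaker edges from the core. There were at most $6br_0=6\theta(r_0)^2$ such edges, so there are at most $9\theta(r_0)<r_0/4$ such flaggings in this round. Thus the core size stays above $3r_0/4$ during Step 1, and at most $9\theta(r_0)$ vertices are flagged in the round.

By (iii) and (1), throughout Step 1 we have
$$\deg(x)\le\theta(2|R|)+b\le2\theta(|R|) \tag{2}$$
for all $x\in R$, and also for $x=v$ if $\chi=0$. By (ii), the vertex $v$ retains at least $h(r_0)-b-9\theta(r_0)>0$ open edges to $R$. So Walker can perform Step 2, unless the strategy has halted.

*Step 2.* Let $r$ be the core size just before she moves. Every core vertex now has degree at most $\theta(r)$, which gives (iii) for the next round. After a rescue, (ii) holds by the rule. After a core move, (ii) holds because $r-1-\theta(r)\ge h(r)$.

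It remains to check (i). Recall that $\Phi\le b$ before the move. A rescue changes $\Phi$ by at most $-7b+6b=-b$. A core move made when $\chi=1$ changes it by at most $-6b+5b=-b$.

Finally, consider a core move to $u$ made when $\chi=0$. It changes $\Phi$ by at most $5b-\deg(u)$, so we are done if $\Phi\le-5b$ beforehand. Otherwise, before the move,
$$m>5br-5b-7b\,h(r)\ge4br .$$
By the choice of $u$, every core vertex of degree greater than $\deg(u)$ is joined to $v$ by a Breaker edge. By (2) there are at most $2\theta(r)$ such vertices, and each has degree at most $\theta(r)$. Hence
$$8br\le2m\le2\theta(r)^2+r\deg(u)=2br+r\deg(u).$$
Thus $\deg(u)\ge6b$, and again $\Phi$ decreases by at least $b$. ∎

### 3.3 The cost of a missed vertex

**Lemma 6.** Suppose that $w$ is flagged at size $r$. From that moment until the halt:

* (a) Breaker makes at most $r+h(r)$ moves;
* (b) at most $40\theta(r)$ vertices are flagged, including $w$;
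* (c) $w$ is not discarded while $|R|\ge h(r)$.

*Proof.* (a) At that moment $|R\cup F|\le r+h(r)$, and no vertex is ever added to $R\cup F$. Each later move of Breaker is preceded by a move of Walker, which deletes a vertex from $R\cup F$.

(b) Let $y=r/2^i$ with $i\ge0$. Consider those flaggings, from that of $w$ onwards, whose sizes lie in $(y/2,y]$. Just before the first of them, $m\le6by$ by Lemma 5. By (a), applied to that flagging, Breaker later claims at most $2by$ edges.

Each of these flaggings removes more than $\theta(y/2)$ Breaker edges from the core. So their number is at most $8by/\theta(y/2)=8\sqrt2\,\theta(y)$. Summing over $i$ gives at most
$$\frac{8\sqrt2}{1-2^{-1/2}}\,\theta(r)\le40\,\theta(r).$$

(c) Suppose $w$ is discarded when $|R|=r'$. Then $w$ is the oldest member of $F$, so (b) and (1) give
$$h(r')<|F|\le40\theta(r)\le h(h(r)).$$
Hence $r'<h(r)$. ∎

**Lemma 7.** Suppose that $w$ is flagged at size $r$, where $h(r)\ge r_*$, and is never rescued. Then, between this flagging and the halt, Breaker claims at least $r-3h(r)$ edges joining $w$ to vertices that are never flagged.

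*Proof.* Let $G$ be the set of vertices that lie in the core when $w$ is flagged and are themselves never flagged. By Lemma 6(b), $|G|\ge r-40\theta(r)$. By Lemma 5, Breaker owns at most $2\theta(r)$ edges from $w$ to $G$ when $w$ is flagged.

Let $z_1,\dots,z_k$ be the vertices of $G$ whose edges to $w$ are still open at the halt. Each of them is either visited by a core move or belongs to the final core. List them in order of visiting, with those in the final core last.

Consider an index $i$ with $k-i>h(r)$. The final core has $r_*\le h(r)$ vertices, so Walker visits $z_i$. The vertices $z_{i+1},\dots,z_k$ stay in the core at least until her next move. Until then $|R|>h(r)\ge r_*$, so the strategy does not halt, and $w$ remains in $F$ by Lemma 6(c).

When she makes that next move, $z_iw$ is open and $w$ has more than $h(r)\ge h(|R|)$ open edges to $R$. The move is therefore a rescue of some vertex.

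There are at least $k-h(r)-1$ such indices, and they give distinct rescues. Each rescued vertex was either already waiting when $w$ was flagged or was flagged later. So there are at most $h(r)+40\theta(r)$ of these rescues, and
$$k\le2h(r)+40\theta(r)+1 .$$
The number of edges from $w$ to $G$ that Breaker claims after the flagging is thus at least
$$|G|-2\theta(r)-k\ge r-2h(r)-82\theta(r)-1\ge r-3h(r).\qquad∎$$

### 3.4 Counting the missed vertices

Put $r_{**}=3\cdot10^9b$, so that $h(r_{**})\ge r_*$. Let $w_1,\dots,w_L$ be the vertices that are flagged at size at least $r_{**}$ and never rescued. Let $r_1>\dots>r_L$ be their flagging sizes.

Any other vertex that is unvisited at the halt either lies in the final core or was flagged at size less than $r_{**}$. There are at most $r_{**}$ such vertices in total. So Walker misses at most $L+r_{**}$ vertices, and we may assume $L\ge1$.

Put $\varepsilon_i=h(r_i)/r_i=10(b/r_i)^{1/4}\le1/10$, and define
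$$A_i=b^2+\sum_{j=i}^L(1-3\varepsilon_j)r_j\qquad(1\le i\le L+1).$$
The edge sets given by Lemma 7 for different vertices $w_j$ are disjoint, because each such edge has exactly one flagged endpoint. Those for $j\ge i$ are all claimed after $w_i$ is flagged. Lemma 6(a) and $b\le h(r_i)$ now give
$$A_i\le b^2+b\big(r_i+h(r_i)\big)\le(1+2\varepsilon_i)\,br_i\qquad(1\le i\le L). \tag{3}$$
Since $(1-5\varepsilon_i)(1+2\varepsilon_i)\le1-3\varepsilon_i$, it follows that
$$A_{i+1}=A_i-(1-3\varepsilon_i)r_i\le\Big(1-\frac{1-5\varepsilon_i}{b}\Big)A_i=\frac1\rho\Big(1+\frac{5\varepsilon_i}{b-1}\Big)A_i . \tag{4}$$

We use (4) twice. First, as $\varepsilon_i\le1/10$, it gives $A_{i+1}\le e^{-1/(2b)}A_i$. Together with (3) and $A_{L+1}=b^2$, this yields
$$2br_i\ge A_i\ge b^2e^{(L+1-i)/(2b)} .$$
Hence the errors are summable:
$$\sum_{i=1}^L\varepsilon_i\le10\cdot2^{1/4}\sum_{t\ge1}e^{-t/(8b)}\le10\cdot 2^{1/4}\cdot8b\le100b .$$
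Second, multiplying (4) over all $i$ and using $A_1\le2bn$ gives
$$\rho^L\le\frac{A_1}{A_{L+1}}\exp\Big(\frac{500b}{b-1}\Big)\le\frac{2n}b\,e^{1000}.$$
As $1/\ln\rho\le b$, we obtain $L\le\log_\rho(n/b)+1001b$. Therefore
$$s(n,b)\le\log_\rho(n/b)+1001b+r_{**}\le\log_\rho(n/b)+10^{10}b .$$
This completes the proof of Theorem 1. ∎

## 4. Proof of Corollary 2

Fix $b\ge 2$ and let $N_k=\min\{n:s(n)\ge k\}$. By monotonicity, $s(n)\ge k$ if and only if $n\ge N_k$.

Applying Lemma 4 with $n=\lceil\rho N_k\rceil+2$ gives $N_{k+1}\le\rho N_k+3$. Equivalently,
$$N_{k+1}+3(b-1)\le\rho\,\big(N_k+3(b-1)\big).$$
So $\rho^{-k}(N_k+3(b-1))$ is nonincreasing, and $\rho^{-k}N_k$ converges to some $\gamma_b\ge0$. The upper bound in Theorem 1 gives $N_k\ge b\rho^{k-Cb}$ for large $k$. Hence $\gamma_b>0$.

Now $\lfloor\log_\rho(n/\gamma_b)\rfloor\ge k$ if and only if $n\ge\gamma_b\rho^k$. For large $n$, the two sides in Corollary 2 can therefore differ only if $n$ lies between $N_k$ and $\gamma_b\rho^k$ for some $k$. These intervals have length $o(\rho^k)$, so together they contain $o(x)$ integers up to $x$. They are eventually pairwise disjoint, so for large $n$ the difference is at most $1$. ∎

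## 5. The hypercube: proof of Theorem 3

The upper bound is as in [4]. Breaker fixes $b$ coordinate directions, avoiding the direction of Walker's first edge if she starts. On each turn he claims the open edges in these directions at her position. This confines her to $2^{d-b}$ vertices.

For the lower bound we may assume that Breaker starts. We let play continue even when no new vertex is reachable, which does not affect the number of vertices visited.

Walker will first visit a sparse set in which about $2^{d-b}$ or more vertices have many neighbours. She then runs a depth-first search, and Breaker has too few edges to cut off more than $o(2^d)$ of those vertices.

Write $V=\{0,1\}^d$, $N=2^d$ and $\beta=\log_2(3/2)=0.584\ldots$. For $x\in W\subseteq V$, let $\partial_W(x)$ be the number of neighbours of $x$ outside $W$. The word "neighbour" always refers to $Q_d$, regardless of who owns the edge. We use the following result.

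**Theorem 8** (Beltran, Ivanisvili and Madrid [1, Theorem 1.1]). If $0<|W|\le N/2$, then
$$\sum_{x\in W}\partial_W(x)^\beta\ \ge\ |W|\,\big(\log_2(N/|W|)\big)^\beta .$$

For $b=1$, an earlier inequality of Kahn and Park [7] would also suffice.

### 5.1 Excursions

Throughout, $b$ is fixed and $d$ is large. Put
$$K=\lceil d^{0.1}\rceil,\qquad\ell=\lceil d^{0.6}\rceil,\qquad M=5b\ell .$$
In any position, let $T$ be the set of visited vertices. Let $D$ be the set of vertices with at least $K$ neighbours in $T$. Define
$$\begin{aligned}
Y_0&=\{x\notin T:\ x\text{ has at least }d/K\text{ neighbours outside }D\},\\
C_j&=Y_j\cup\{x:\ x\text{ has at least }b+1\text{ open edges to }Y_j\},\\
Y_{j+1}&=Y_j\cup\{x:\ x\text{ has at least }M\text{ open edges to }C_j\}.
\end{aligned}$$
As play proceeds, $T$ and $D$ grow and the set of open edges shrinks. Hence each $Y_j$ and each $C_j$ can only shrink over time.

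**Lemma 9.** Suppose it is Walker's turn and she stands in $Y_\ell$. Within $2\ell$ moves she can reach a vertex of the present set $Y_0$.

*Proof.* Freeze all the sets $Y_j$ and $C_j$ at their present values. Call a vertex *touched* if it is incident with an edge that Breaker claims after this moment. During Walker's next $2\ell$ moves, at most $4b\ell<M$ vertices are touched.

Suppose she is to move from $x\in Y_{j+1}\setminus Y_j$. At the time of freezing, $x$ had at least $M$ open edges to $C_j$. One of them leads to an untouched vertex $z$. That edge is still open, and she moves to $z$.

If $z\notin Y_j$, then on her arrival $z$ still has at least $b+1$ open edges to $Y_j$. One of them survives Breaker's move, and she takes it. Thus she gets from $Y_{j+1}$ to $Y_j$ in at most two moves, and the lemma follows. ∎

We call such a walk an *excursion*. Its endpoint was unvisited when the excursion began.

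**Stage 1.** Walker keeps a stack, which initially contains her starting vertex. When it is her turn and she stands at the top vertex $x$ of the stack, she acts as follows.

* If $x$ belongs to the current $Y_\ell$, she makes an excursion and pushes its endpoint onto the stack.
* Otherwise she pops $x$ and retraces the excursion that led to $x$. This uses only her own edges. If $x$ is her starting vertex, Stage 1 ends instead.

Let $S$ be the set of endpoints of the excursions. These endpoints are distinct, so Stage 1 terminates. Also $S\neq\emptyset$: on her first turn $Y_0$ contains every vertex except her own, and $d-b\ge M$.

**From now on, $T$, $D$, $Y_j$ and $C_j$ refer to the position at the end of Stage 1.** Let $B$ be the number of Breaker's edges in that position, and put $W_j=V\setminus Y_j$. Each vertex of $S$ was outside $Y_\ell$ when it was popped, so
$$W_0\supseteq W_1\supseteq\dots\supseteq W_\ell\supseteq S .$$
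Walker made at most $4\ell|S|$ moves, of which at most $2\ell|S|$ were in excursions. Hence
$$B\le M|S|,\qquad|T|\le3\ell|S| . \tag{5}$$

### 5.2 The set $D$ is large

**Lemma 10.** $|D|\ge(1-o(1))2^{d-b}$.

*Proof.* In this proof, "open" refers to the end of Stage 1.

*Step 1: $B$ and $|T|$ are negligible.* Count the pairs $(x,z)$ in which $x\in S$ and $z$ is a neighbour of $x$ that had fewer than $K$ visited neighbours when the excursion to $x$ began. There are at least $d|S|/K$ such pairs. Each $z$ occurs in at most $K$ of them, since every corresponding excursion gives $z$ a new visited neighbour.

Every $x\in S$ lies outside $Y_\ell$, so it has fewer than $M$ open edges to $Y_{\ell-1}\subseteq C_{\ell-1}$. Thus at most $M|S|+2B\le3M|S|$ of the pairs have $z\in Y_{\ell-1}$. It follows that
$$|W_{\ell-1}|\ge\frac{(d/K-3M)|S|}{K}\ge\frac{d|S|}{2K^2}.$$
By (5),
$$B+|T|=O(d^{-0.2})\,|W_{\ell-1}| . \tag{6}$$

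*Step 2: two consecutive sets $W_j$ are almost equal.* Each vertex of $W_0\setminus T$ has more than $(1-1/K)d$ neighbours in $D$. Since $Q_d$ is $d$-regular,
$$|D|\ge(1-1/K)\big(|W_0|-|T|\big). \tag{7}$$
Also $|D|\le d|T|$. Hence
$$|W_0|\le3d|T|\le d^2|S|\le d^2|W_\ell| .$$
So some $j<\ell$ satisfies $|W_{j+1}|\ge d^{-2/\ell}|W_j|$. Write $W=W_j$ and $W'=W_{j+1}$. Then
$$|W\setminus W'|\le\eta|W|,\qquad\text{where }\eta=\frac{2\ln d}{\ell}.$$
By (6), $B=o(|W|)$.

*Step 3: few vertices of $W'$ have more than $b$ open edges leaving $W$.* The set of these vertices is $H=W'\cap C_j$. Every vertex of $W'$ has fewer than $M$ open edges to $C_j$, and $C_j$ contains both $V\setminus W$ and $H$.

Count the $d|H|$ pairs $(x,y)$ with $x\in H$ and $y$ a neighbour of $x$:

* at most $2B$ are joined by a Breaker edge;
* at most $M|H|$ are joined by an open edge and have $y\notin W$;
* at most $M|W'|$ are joined by an open edge and have $y\in W'$;
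* at most $d\eta|W|$ have $y\in W\setminus W'$.

Hence $d|H|\le2B+(2M+d\eta)|W|$, which gives $|H|=O(d^{-0.4})|W|$.

*Step 4: isoperimetry.* The number of open edges from $x$ to $V\setminus W$ is at most $b$ for $x\in W'\setminus H$. It is at most $M$ for $x\in H$, and at most $d$ for $x\in W\setminus W'$. To account for Breaker's edges, use $(p+q)^\beta\le p^\beta+q$, valid for nonnegative integers $p,q$. We get
$$\sum_{x\in W}\partial_W(x)^\beta\le b^\beta|W|+M^\beta|H|+d^\beta\eta|W|+B=\big(b^\beta+o(1)\big)|W| ,$$
because $0.6\beta<0.4$ and $\beta<0.6$.

If $|W|\le N/2$, Theorem 8 gives $\log_2(N/|W|)\le b+o(1)$. Otherwise $|W|>N/2\ge2^{d-b}$. In both cases
$$|W_0|\ge|W|\ge(1-o(1))2^{d-b}.$$
The lemma now follows from (6) and (7). ∎

### 5.3 Visiting almost all of $D$

**Stage 2.** Walker is back at her starting vertex. She runs a depth-first search, ignoring her earlier visits. If possible, she moves along an open edge to a vertex not yet reached in this stage. Otherwise she returns to the parent of her current vertex, or stops if she is at the root.

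This takes fewer than $2N$ moves. Let $T^*$ be the set of vertices reached in this stage. At the end, every edge leaving $T^*$ belongs to Breaker. Since $T$ is connected to the starting vertex by Walker's own edges, $T\subseteq T^*$.

Each vertex of $D\setminus T^*$ is therefore joined to $T^*$ by at least $K$ Breaker edges. Breaker owns at most $B+2bN$ edges, which is $O(N)$ by (6). Thus $|D\setminus T^*|=O(N/K)=o(2^{d-b})$. By Lemma 10, Walker visits at least $(1-o(1))2^{d-b}$ vertices. This proves Theorem 3. ∎

## References

[1] D. Beltran, P. Ivanisvili and J. Madrid, *On sharp isoperimetric inequalities on the hypercube*, arXiv:2303.06738.

[2] D. Clemens, P. Gupta and Y. Mogge, *Walker–Breaker games on $G_{n,p}$*, Electron. J. Combin. 31(4) (2024), P4.14.

[3] D. Clemens and T. Tran, *Creating cycles in Walker–Breaker games*, Discrete Math. 339 (2016), 2113–2126.

[4] L. Espig, A. Frieze, M. Krivelevich and W. Pegden, *Walker–Breaker games*, SIAM J. Discrete Math. 29 (2015), 1476–1485; arXiv:1401.5538.

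[5] J. Forcan and M. Mikalački, *Spanning structures in Walker–Breaker games*, Fund. Inform. 185 (2022), 83–97.

[6] H. Gebauer and T. Szabó, *Asymptotic random graph intuition for the biased connectivity game*, Random Structures Algorithms 35 (2009), 431–443.

[7] J. Kahn and J. Park, *An isoperimetric inequality for the Hamming cube and some consequences*, Proc. Amer. Math. Soc. 148 (2020), 4213–4224.
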